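# A short proof of the convergence of joint moments of derivatives of CUE characteristic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis, Gunes, Keating and Wei found the limits of all joint moments, with real exponents, of the derivatives of the characteristic polynomial of a Haar unitary matrix. Their proof uses exchangeable arrays and the ergodic decomposition of the Hua–Pickrell measures. We give a short proof that uses neither. One inequality, obtained from $\det B\le e^{\operatorname{tr}(B-I)}$, gives uniform integrability and also controls the principal values that define the limit. A supplement derives their Painlevé reduction and their finite moment formula from one integration by parts.

## 1. Introduction

### 1.1 The theorem

Let $U\in\mathbb U(N)$ have eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$ with $\theta_j\in[0,2\pi)$, and let $dU$ be Haar probability measure. Put
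$$
V(\theta)=\prod_{j=1}^N\bigl(1-e^{i(\theta_j-\theta)}\bigr),\qquad
Z(\theta)=e^{\frac{iN}2(\theta+\pi)-\frac i2\sum_j\theta_j}\,V(\theta)=\prod_{j=1}^N2\sin\frac{\theta_j-\theta}2 .
$$

For $s>-\frac12$, let $\mathsf E$ be the Hua–Pickrell point process of Borodin and Olshanski [BO]. It is the determinantal process on $\mathbb R\setminus\{0\}$ with kernel
$$
K(x,y)=\frac{u(x)v(y)-u(y)v(x)}{2(x-y)},\qquad
u(x)=\frac{J_{s-1/2}(1/|x|)}{\sqrt{|x|}},\quad
v(x)=\operatorname{sgn}(x)\frac{J_{s+1/2}(1/|x|)}{\sqrt{|x|}}.
$$
Define
$$
\mathsf q_1=\lim_{m\to\infty}\sum_{x\in\mathsf E,\ |x|>m^{-2}}x,\qquad
\mathsf q_n=\sum_{x\in\mathsf E}x^n\quad(n\ge2).
$$
Our proof includes the almost sure convergence of these sums. Define $\mathsf Y_n$ by Newton's identities, that is, by the formal power series identity
$$
\sum_{n\ge0}\mathsf Y_n\frac{z^n}{n!}=\exp\Bigl(-\sum_{n\ge1}\mathsf q_n\frac{z^n}n\Bigr).\tag{1}
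$$

**Theorem 1.** Let $h_0>-\frac12$ and $h_1,\dots,h_k\ge0$. Put $s=\sum_{n=0}^kh_n$ and $D=2\sum_{n=0}^k nh_n$, and let $G$ be the Barnes function. Then
$$
\lim_{N\to\infty}\frac1{N^{s^2+D}}\int\prod_{n=0}^k|Z^{(n)}(0)|^{2h_n}\,dU
=\frac{G(s+1)^2}{2^D\,G(2s+1)}\;\mathbb E\prod_{n=0}^k|\mathsf Y_n|^{2h_n},
$$
$$
\lim_{N\to\infty}\frac1{N^{s^2+D}}\int\prod_{n=0}^k|V^{(n)}(0)|^{2h_n}\,dU
=\frac{G(s+1)^2}{2^D\,G(2s+1)}\;\mathbb E\prod_{n=0}^k\Bigl|\sum_{m=0}^n(-i)^m\binom nm\mathsf Y_{n-m}\Bigr|^{2h_n},
$$
and both limits are finite.

The case $h_0\ge0$, $s>0$ is the main theorem of Assiotis, Gunes, Keating and Wei [AGKW, Theorem 1.4]. Derivatives that do not occur are given the exponent $h_n=0$.

*Normalisation.* The constants printed in [AGKW, Definition 1.2] give $K/2$, which is a misprint. The process used in their proof is the scaling limit of the finite ensembles, and Lemma 2 below shows that its kernel is $K$. For example, at $s=0$ the density must be $1/(\pi x^2)=K(x,x)$.

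### 1.2 Earlier work

Hughes [H] conjectured the case of one derivative. Assiotis, Keating and Warren [AKW] proved that case for $Z$ with real exponents. Higher derivatives with integer exponents were treated by Barhoumi-Andréani [Ba] and by Keating and Wei [KW]. The general theorem is due to [AGKW]. Bothner and Wei [BW] extended it to the circular Jacobi ensemble, which covers $-\frac12<h_0<0$. Their limiting variables also come from the ergodic decomposition.

The simplest earlier proof that I know is that of [AGKW]. It has three stages.

1. Hua's consistency theorem couples all matrix sizes inside one infinite Hermitian matrix.
2. The principal minors of that matrix form an exchangeable array, and backward martingales give convergence of moments.
3. The limit is identified by citing the ergodic decomposition theory of [OV, BO], the kernel limit of [BO], and two theorems of Qiu [Q]. Qiu's theorems say that the Gaussian parameter vanishes and that the trace parameter is a principal value. They rely on uniform estimates for orthogonal polynomials with generalised Jacobi weights.

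For general $\beta$, convergence in law and related moment bounds are available from Li and Valkó [LV] and Assiotis and Najnudel [AN]. Those works use random Dirac operators and a long analysis of random orthogonal polynomials.

### 1.3 What is new

The contribution of this paper is the proof. Of the ingredients in stages 1–3, we keep only the pointwise kernel limit. That is a power series computation, and we reprove it in Section 6. Everything else is replaced by the inequality of Lemma 4, applied twice. We need no coupling, infinite matrices, exchangeability, martingales, ergodic theory or uniform asymptotics of special functions.

The authors of [AGKW, §1.6] considered a determinantal approach to the moments. They report that the cancellation between $x$ and $-x$ forces one to expand the determinants, which gives an involved proof with restricted exponents. We avoid this by estimating the *values* of the characteristic polynomial before its coefficients. A power of such a value is a product over the points, so its mean is a single determinant. That determinant is bounded in terms of a trace, where the cancellation is immediate.

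The individual tools are classical. The change of variables in Section 2 was used for this problem in [W, AKW]. Lemma 3 adapts the Máté–Nevai argument for Christoffel functions [MN]. Truncation near $0$ with a second moment bound appears in [BO, Q]; see also [CHNNR]. The subharmonicity step is standard and is used in a related setting in [Fa].

### 1.4 Inputs

Besides textbook analysis and Weyl's integration formula, we use two standard facts.

**(A) Andréief and Gaudin–Mehta** [Fo, Chapter 5]. Let $\psi_0,\dots,\psi_{N-1}$ be orthonormal, and let $x_1,\dots,x_N$ have joint density $|\det[\psi_n(x_j)]|^2/N!$. Then the points form a determinantal process with kernel $\sum_n\psi_n(x)\overline{\psi_n(y)}$. Moreover,
$$
\mathbb E\prod_jf(x_j)=\det\Bigl[\int f\,\psi_m\overline{\psi_n}\Bigr]_{m,n<N}
$$
whenever the integrals converge absolutely.

**(B) Keating–Snaith** [KS]. For $s>-\frac12$, Selberg's integral gives
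$$
\int|Z(0)|^{2s}\,dU=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+2s)}{\Gamma(j+s)^2}\sim\frac{G(s+1)^2}{G(2s+1)}N^{s^2}.
$$
As in [AGKW], this supplies only the normalising constant.

Constants $C$ may change from line to line and never depend on $N$.

## 2. Change of measure

Fix $s>-\frac12$. Let $\mathbb E_N$ be expectation under the probability measure proportional to $|Z(0)|^{2s}dU$. By Weyl's formula, the eigenvalues $\zeta_j=e^{i\theta_j}$ then have density proportional to $|\Delta(\zeta)|^2\prod_j|1-\zeta_j|^{2s}$, where $\Delta$ is the Vandermonde determinant. Put
$$
x_j=\frac1N\cot\frac{\theta_j}2,\qquad q_{n,N}=\sum_jx_j^n,\qquad F_N(z)=\prod_j(1-zx_j).
$$
Under this substitution,
$$
|1-\zeta|^2=\frac4{1+N^2x^2},\qquad \frac{|d\theta|}{2\pi}=\frac{N\,|dx|}{\pi(1+N^2x^2)},\tag{2}
$$
and $|\zeta_j-\zeta_l|=\frac N2|x_j-x_l|\,|1-\zeta_j|\,|1-\zeta_l|$. So the $x_j$ have density proportional to
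$$
\Delta(x)^2\prod_j(1+N^2x_j^2)^{-N-s}.\tag{3}
$$

Thus (A) applies, with real $\psi_n$ obtained by orthonormalising $x^n(1+N^2x^2)^{-(N+s)/2}$ for $0\le n<N$. Call the kernel $K_N$. The one-point density $\rho_N(x)=K_N(x,x)$ is even, by the symmetry of (3).

**Lemma 2** ([BO, Theorem 2.1]; proved in Section 6). For all $x,y\ne0$, we have $\operatorname{sgn}(xy)^NK_N(x,y)\to K(x,y)$.

The signs cancel in determinants, so the correlation functions converge pointwise to those of $\mathsf E$.

## 3. The inequality

**Lemma 3.** For all $N$ and $x\neq0$,
$$
\rho_N(x)\le\omega(x):=\frac{4^{|s|}}{x^2(1+x^2)^s}.
$$

*Proof.* Work on the unit circle. By (A) and Cauchy–Schwarz, the one-point density at $\zeta$ with respect to $d\theta/2\pi$ is the maximum of $|1-\zeta|^{2s}|Q(\zeta)|^2$ over polynomials $Q$ of degree less than $N$ with
$$
\int_0^{2\pi}|1-e^{i\theta}|^{2s}\,|Q(e^{i\theta})|^2\,\frac{d\theta}{2\pi}=1 .
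$$
Replacing a factor $z-c$ of $Q$ by $1-\bar cz$ does not change $|Q|$ on the circle. So we may assume that every zero $c$ of $Q$ has $|c|\ge1$.

Let $r=1-1/N$. Applying the identity
$$
|r\zeta-c|^2=r|\zeta-c|^2+(1-r)(|c|^2-r)\tag{4}
$$
to each zero gives $|Q(r\zeta)|^2\ge r^{N-1}|Q(\zeta)|^2\ge e^{-1}|Q(\zeta)|^2$.

The function $(1-z)^sQ(z)$ lies in the Hardy space $H^2$, and its Taylor coefficients have $\ell^2$ norm $1$. By Cauchy–Schwarz,
$$
|1-r\zeta|^{2s}\,|Q(r\zeta)|^2\le(1-r^2)^{-1}\le N .
$$
Hence the density on the circle is at most $eN\lambda^{-s}$, where $\lambda=|1-r\zeta|^2/|1-\zeta|^2$. By (2) and (4) with $c=1$,
$$
\lambda=\Bigl(1-\frac1{2N}\Bigr)^2+\frac{x^2}4\in\Bigl[\frac{1+x^2}4,\ 1+x^2\Bigr].
$$
Finally, multiply by the Jacobian in (2), which is at most $1/(\pi Nx^2)$, and use $e<\pi$. ∎

**Lemma 4.** For every measurable $f:\mathbb R\to[0,\infty)$ and every $N$,
$$
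\mathbb E_N\prod_jf(x_j)\le\exp\int_0^\infty\bigl(f(x)+f(-x)-2\bigr)_+\,\omega(x)\,dx .
$$

*Proof.* We may assume that the right side is finite. Then $\int f\rho_N<\infty$ by Lemma 3. By (A), the left side is the determinant of the positive semidefinite matrix $B=[\int f\psi_m\psi_n]$. Apply $t\le e^{t-1}$ to its eigenvalues. Since $\rho_N$ is even,
$$
\det B\le e^{\operatorname{tr}B-N}=\exp\int_{\mathbb R}(f-1)\rho_N=\exp\int_0^\infty\bigl(f(x)+f(-x)-2\bigr)\rho_N(x)\,dx .
$$
Now use Lemma 3. ∎

## 4. Two applications

**Proposition 5 (moments).** Let $M_N=\max_{|z|\le1}|F_N(z)|$. If $0<p<2s+1$, then $\sup_N\mathbb E_NM_N^p<\infty$.

*Proof.* For $|z|\le2$, take $f(x)=|1-zx|^p$. Uniformly in $z$, the quantity $f(x)+f(-x)-2$ is at most $Cx^2$ for $0\le x\le\frac14$, by Taylor's formula. It is at most $Cx^p$ for $x\ge\frac14$. Since $p-2-2s<-1$, Lemma 4 gives $\mathbb E_N|F_N(z)|^p\le C$.

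The function $|F_N|^p$ is subharmonic. The mean value inequality on discs of radius $1$ gives
$$
M_N^p\le\frac1\pi\int_{|z|\le2}|F_N(z)|^p\,d^2z.
$$
Take expectations. ∎

**Proposition 6 (convergence in law).** The sums defining the $\mathsf q_n$ converge almost surely. For each $k$, the vector $(q_{1,N},\dots,q_{k,N})$ converges in law to $(\mathsf q_1,\dots,\mathsf q_k)$.

*Proof.* Fix a real polynomial $g(x)=\sum_{n=1}^kg_nx^n$. For an interval $I\subset(0,\infty)$, put $S_N(I)=\sum_{|x_j|\in I}g(x_j)$. When $\inf I>0$, define $S(I)$ in the same way from $\mathsf E$.

*Away from zero.* Suppose $\inf I>0$. For real $\tau$, put $f(x)=(e^{i\tau g(x)}-1)\mathbf 1_{|x|\in I}$. Expanding $\prod_j(1+f(x_j))$ gives
$$
\mathbb E_Ne^{i\tau S_N(I)}=\sum_{m\ge0}\frac1{m!}\int_{\mathbb R^m}\prod_{l=1}^mf(y_l)\;\det[K_N(y_j,y_l)]_{j,l=1}^m\,dy .
$$
By Hadamard's inequality and Lemma 3, the determinant lies between $0$ and $\prod_l\omega(y_l)$. By Lemma 2, the same bound holds for $K$.

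Now $\omega$ is integrable on $\{|x|\in I\}$. So $\mathsf E$ almost surely has finitely many points there, and the same expansion holds for $\mathbb Ee^{i\tau S(I)}$ with $K$ in place of $K_N$. By dominated convergence,
$$
S_N(I)\to S(I)\quad\text{in law.}\tag{5}
$$

*Near zero.* Suppose $I\subset(0,\delta]$ with $\delta\le1$. Apply Lemma 4 to $f(x)=\exp(\pm g(x)\mathbf 1_{|x|\in I})$. For $x>0$ we have $f(x)+f(-x)-2\le Cx^2\mathbf 1_{x\le\delta}$, so $\mathbb E_Ne^{\pm S_N(I)}\le e^{C\delta}$. Since $t^2\le e^t+e^{-t}-2$,
$$
\mathbb E_NS_N(I)^2\le C\delta,\tag{6}
$$
where $C$ depends only on $g$ and $s$. If also $\inf I>0$, then (5) and Fatou's lemma give $\mathbb ES(I)^2\le C\delta$.

*Removing the cutoff.* The last bound shows that $S((\delta,1])$ is Cauchy in $L^2$ as $\delta\to0$. So there is a random variable $S$ with
$$
\mathbb E\,\bigl|S-S((\delta,\infty))\bigr|^2\le C\delta.\tag{7}
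$$
These errors are summable along $\delta=m^{-2}$, so $S((m^{-2},\infty))\to S$ almost surely.

Taking $g=x$ shows that $\mathsf q_1$ exists. Taking $g=x^2$ shows that $\mathsf q_2<\infty$, so every $\mathsf q_n$ with $n\ge2$ converges absolutely. For general $g$, it follows that $S=\sum_n g_n\mathsf q_n$. By (5), (6) and (7),
$$
\limsup_{N\to\infty}\Bigl|\mathbb E_Ne^{i\sum_ng_nq_{n,N}}-\mathbb Ee^{i\sum_ng_n\mathsf q_n}\Bigr|\le2\sqrt{C\delta}.
$$
Let $\delta\to0$. The $g_n$ were arbitrary, so Lévy's continuity theorem finishes the proof. ∎

## 5. Proof of Theorem 1

Near $z=0$ we have $F_N(z)=\exp(-\sum_nq_{n,N}z^n/n)$. By (1) and Proposition 6, $(F_N^{(n)}(0))_{n\le k}$ converges in law to $(\mathsf Y_n)_{n\le k}$. Also $|F_N^{(n)}(0)|\le n!\,M_N$, by Cauchy's estimate.

The addition formula for the sine gives
$$
\xi_N(z):=\frac{Z(2z/N)}{Z(0)}=\prod_j\Bigl(\cos\frac zN-Nx_j\sin\frac zN\Bigr)=\cos^N\!\Bigl(\frac zN\Bigr)\,F_N\Bigl(N\tan\frac zN\Bigr).
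$$
Uniformly on $|z|\le1$, we have $\cos^N(z/N)\to1$ and $N\tan(z/N)\to z$. Therefore
$$
\xi_N^{(n)}(0)=\sum_{l\le n}c_{nl}(N)\,F_N^{(l)}(0)
$$
with deterministic coefficients $c_{nl}(N)\to\mathbf 1_{n=l}$. It follows that
$$
X_N:=\prod_{n=1}^k|\xi_N^{(n)}(0)|^{2h_n}\ \longrightarrow\ \prod_{n=1}^k|\mathsf Y_n|^{2h_n}\quad\text{in law},
\qquad\text{and}\qquad X_N\le CM_N^{2s-2h_0}.
$$

Since $0\le 2s-2h_0<2s+1$, Proposition 5 shows that $X_N$ is uniformly integrable. Recalling that $\mathsf Y_0=1$, we get
$$
\mathbb E_NX_N\to\mathbb E\prod_{n=0}^k|\mathsf Y_n|^{2h_n}<\infty.
$$
By the definition of $\mathbb E_N$,
$$
\int\prod_{n=0}^k|Z^{(n)}(0)|^{2h_n}\,dU=\Bigl(\frac N2\Bigr)^D\,\mathbb E_N[X_N]\int|Z(0)|^{2s}\,dU .
$$
Together with (B), this proves the first limit.

For the second, note that $|V(0)|=|Z(0)|$ and $V(2z/N)/V(0)=e^{-iz}\xi_N(z)$. The $n$th derivative of this function at $0$ is $\sum_m(-i)^m\binom nm\xi_N^{(n-m)}(0)$, and the same argument applies. ∎

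## 6. Proof of Lemma 2

This is the classical computation of [BO], specialised to real $s$. Put $\alpha=N+s$, $W(y)=(1+y^2)^{-\alpha}$ and $c_n=\alpha-n+\frac12$. With $(c)_j$ the rising factorial, define
$$
P_n(y)=\sum_{0\le j\le n/2}\frac{n!}{(n-2j)!}\,\frac{(-1/4)^j}{j!\,(c_n)_j}\,y^{n-2j}\qquad(0\le n\le N).
$$
Comparing coefficients gives
$$
\bigl((1+y^2)WP_n'\bigr)'=n(n+1-2\alpha)\,WP_n
$$
and, for $1\le n<N$,
$$
P_{n+1}=yP_n-\beta_nP_{n-1},\qquad \beta_n=\frac{n(2\alpha-n)}{4c_n(c_n-1)}.
$$

Suppose $m\ne n$ and $m+n\le2N-2$. The two eigenvalues in the differential equation are then distinct. Integration by parts, with boundary terms $O(|y|^{-2s-1})$, gives $\int P_mP_nW=0$.

The recurrence now shows that $\nu_n=\int P_n^2W$ satisfies $\nu_n=\beta_n\nu_{n-1}$ for $1\le n<N$. From $\nu_0=\sqrt\pi\,\Gamma(\alpha-\frac12)/\Gamma(\alpha)$ and the duplication formula,
$$
\nu_{N-1}=2^{2s+1}\,\Gamma(s+\tfrac12)\Gamma(s+\tfrac32)\,\frac{\Gamma(N)}{\Gamma(N+2s+1)}.\tag{8}
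$$

Put $u_N(x)=N^sP_N(Nx)\sqrt{W(Nx)}$ and $v_N(x)=N^{s+1}P_{N-1}(Nx)\sqrt{W(Nx)}$. The Christoffel–Darboux formula, which uses only the recurrence and these norms, reads
$$
K_N(x,y)=\frac{u_N(x)v_N(y)-u_N(y)v_N(x)}{N^{2s+1}\nu_{N-1}\,(x-y)}.\tag{9}
$$
For $x>0$,
$$
u_N(x)=x^{-s}\Bigl(1+\frac1{N^2x^2}\Bigr)^{-\alpha/2}\sum_{0\le j\le N/2}\frac{N!}{(N-2j)!\,N^{2j}}\;\frac{(-1/(4x^2))^j}{j!\,(s+\frac12)_j}.
$$
The first fraction in the sum lies in $[0,1]$ and tends to $1$. So the sum converges to the Bessel series. Treating $v_N$ in the same way, we obtain
$$
u_N(x)\to2^{s-1/2}\,\Gamma(s+\tfrac12)\,u(x),\qquad v_N(x)\to2^{s+1/2}\,\Gamma(s+\tfrac32)\,v(x).
$$
The convergence is uniform in a complex neighbourhood of $x$, so the derivatives converge too. For $x<0$, parity gives the same limits after multiplication by $(-1)^N$. Substituting these limits and (8) into (9) proves the lemma, including the case $x=y$. ∎

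This completes the proof of Theorem 1.

## 7. Supplement: the structure of the limit

This section is not needed for Theorem 1. It reproves the two other principal results of [AGKW]. There, the first is proved by a long induction on Hankel determinants shifted by partitions, and the second by a de Finetti theorem for arrays. We derive both from a loop equation, a standard tool in random matrix theory (see, for example, [EM]).

Put $y_j=Nx_j$, $\varphi_N(t)=\mathbb E_Ne^{-itq_{1,N}}$ and $\varphi(t)=\mathbb Ee^{-it\mathsf q_1}$. By [ABGS], these two functions are expressed through $\sigma$-Painlevé V and III′ transcendents. We do not use that fact.

For complex $s$ with $\Re s>-\frac12$, let $\mathbb E_N$ denote the normalised integral against (3). In the variables $y_j$, the normalising constant is $N!\prod_{n<N}\nu_n$, which is nonzero by the formulas of Section 6.

**Theorem 7** ([AGKW, Theorems 1.9 and 1.11]). Let $\ell\ge1$ and let $k_1,\dots,k_\ell\ge2$ be integers. Put $w=\sum_lk_l$ and $d=w-\ell$. Suppose $2\Re s+1>w$, and let $t\neq0$ be real.

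(a) There are polynomials $R_m$, of degree at most $w-1$ in $t$ and at most $d$ in each of $N$ and $s$, such that
$$
N^{-\ell}\,\mathbb E_N\Bigl[e^{-itq_{1,N}}\prod_l\sum_j(y_j-i)^{k_l}\Bigr]=t^{1-w}\sum_{m=0}^dR_m(t,N,s)\,\varphi_N^{(m)}(t).
$$

(b) There are polynomials $A_m$, of degree at most $d-1$ in $t$ and at most $d$ in $s$, such that for real $s$
$$
\mathbb E\Bigl[e^{-it\mathsf q_1}\prod_l\mathsf q_{k_l}\Bigr]=t^{1-w}\sum_{m=0}^dA_m(t,s)\,\varphi^{(m)}(t).
$$

Both identities extend to $t=0$ by continuity.

*Proof.* Write $q_n=q_{n,N}$, $\varepsilon=1/N$ and $\langle\Phi\rangle=\mathbb E_N[e^{-itq_1}\Phi]$. For a monomial $s^a\varepsilon^b\prod_nq_n^{r_n}$, define
$$
\text{weight}=\sum_n nr_n,\qquad \text{length}=\sum_{n\ge2}r_n,\qquad \text{grade}=a+b+\sum_n(n-1)r_n .
$$
The relation $\varepsilon q_0=1$ respects all three.

*The loop equation.* For a monomial $\Phi$ in $q_1,q_2,\dots$ and an integer $k\ge0$, direct differentiation gives
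$$
L_k\Phi:=\Delta^{-2}\sum_j\partial_{x_j}\bigl(x_j^k\Delta^2\Phi\bigr)=\sum_{\substack{a+b=k-1\\a,b\ge0}}q_aq_b\,\Phi+\sum_{m\ge1}m\,q_{m+k-1}\frac{\partial\Phi}{\partial q_m}.
$$
For $k\ge2$, let $L_k'\Phi=L_k\Phi-2Nq_{k-1}\Phi$. This removes the two terms containing $q_0$. Integrating
$$
\sum_j\partial_{x_j}\Bigl[x_j^{k-2}(x_j^2+\varepsilon^2)\,e^{-itq_1}\,\Phi\,\Delta^2\prod_l(x_l^2+\varepsilon^2)^{-N-s}\Bigr]
$$
over $\mathbb R^N$ gives, for all real $t$,
$$
it\,\bigl\langle(q_k+\varepsilon^2q_{k-2})\Phi\bigr\rangle=\bigl\langle-2s\,q_{k-1}\Phi+L_k'\Phi+\varepsilon^2L_{k-2}\Phi\bigr\rangle.\tag{10}
$$
This is justified when $q_k\Phi$ has weight at most $w<2\Re s+1$. Indeed, for fixed $N$ and $t$, the expression in square brackets and its first derivatives are $O(\prod_j(1+|x_j|)^{w-2\Re s-2})$, which is integrable.

Each $q_0$ in (10) is accompanied by an $\varepsilon$, and we cancel them. Only polynomials in $s,\varepsilon,q_1,q_2,\dots$ remain.

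*The reduction.* Solve (10) for $\langle q_k\Phi\rangle$. No resulting monomial has larger grade than $q_k\Phi$. Those coming from $L_{k-2}$ have weight lower by $3$ and length lower by at most $2$. All the others have weight lower by at least $1$ and length lower by at most $1$. In particular, weight minus length never increases.

Start from a monomial of weight at most $w$ whose grade, and whose weight minus length, are at most $d$. After at most $w-1$ successive reductions, only powers of $q_1$ remain, and $\langle q_1^m\rangle=i^m\varphi_N^{(m)}(t)$. So the bracket of the monomial is a linear combination, with numerical coefficients, of terms
$$
s^a\varepsilon^b\,t^{-r}\,\varphi_N^{(m)}(t),\qquad a+b\le d,\quad m\le d,\quad 0\le r\le w-1.\tag{11}
$$

*Part (a).* The left side equals
$$
N^d\Bigl\langle\prod_l\sum_{n=0}^{k_l}\binom{k_l}n(-i\varepsilon)^{k_l-n}q_n\Bigr\rangle.
$$
Every monomial here satisfies the conditions for (11). This proves (a).

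*Part (b).* Apply (11) to $\prod_lq_{k_l}$. We have $|q_1|=|F_N'(0)|\le M_N$ and $q_2\le|F_N(i)|^2\le M_N^2$. Hence $|q_n|\le q_2^{n/2}\le M_N^n$ for $n\ge2$. By Propositions 5 and 6, all brackets of weight at most $w$ converge to their counterparts for $\mathsf E$.

The terms of (11) with $b>0$ vanish in the limit. Those with $b=0$ arise only from reduction steps free of $\varepsilon$. Each such step contributes a factor $1/t$ and lowers the length by at most $1$. (The only such term from $L_{k-2}$ is $\varepsilon^2q_0^2\Phi=\Phi$, for $k=3$.) Thus $r\ge\ell$, and so $w-1-r\le d-1$. ∎

**Theorem 8** ([AGKW, Theorem 1.5]). Let $r_1,\dots,r_k\ge0$ be integers with $L=\sum_nnr_n\ge1$, and let $s$ be real with $2s+1>\sum_nr_n$. Put $T(N)=\mathbb E_N\prod_ne_n(y_1,\dots,y_N)^{r_n}$, where $e_n$ is the elementary symmetric polynomial. Then
$$
\mathbb E\prod_n\mathsf Y_n^{r_n}=\frac{\prod_n(n!)^{r_n}}{L!}\sum_{m=1}^L(-1)^m\binom LmT(m),
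$$
and this is a rational function of $s$.

*Proof.* First take $s$ large, depending only on $L$. Let $\mathbf m_w$ be the vector of expectations of the monomials of weight $w$ in the power sums $p_n=\sum_jy_j^n$, $n\ge1$. Write each such monomial as $p_{j-1}\Phi$ with $j\ge2$, and apply (10) with index $j$ at $t=0$. Clearing powers of $N$ gives
$$
(2sI-\mathbf A_w)\,\mathbf m_w=\mathbf B_w(N)\,\mathbf m_{w-2}\quad(1\le w\le L),\qquad \mathbf m_0=1,\quad\mathbf m_{-1}=0.
$$
Here $\mathbf A_w$ is a constant matrix, and the entries of $\mathbf B_w$ are polynomials of degree at most $2$ in $p_0=N$. The entries of $\mathbf B_2$ are $N$ and $N^2$.

For large $s$ the matrices on the left are invertible. By induction, $T(N)$ is a polynomial in $N$ of degree at most $L$, with zero constant term and with coefficients rational in $s$. Newton interpolation gives
$$
T(N)=\sum_{j=1}^L\binom Nj\sum_{m=1}^j(-1)^{j-m}\binom jmT(m).
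$$
Each $e_n$ has degree at most one in each variable. So both sides are analytic on $2\Re s+1>\sum_n r_n$, and the identity and the rationality extend to that half-plane.

Finally, $F_N^{(n)}(0)=(-1)^nn!\,N^{-n}e_n(y)$. Propositions 5 and 6 therefore give
$$
\mathbb E\prod_n\mathsf Y_n^{r_n}=(-1)^L\prod_n(n!)^{r_n}\lim_{N\to\infty}N^{-L}T(N).
$$
Only the term $j=L$ contributes to the limit, which gives the formula. ∎
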